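\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wH}{\widehat H}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[An extension of Mathieu moonshine to $A_9$]{An extension of Mathieu moonshine to the alternating group $A_9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the restriction of Mathieu moonshine to the octad group $2^4{:}A_8$ is part of a second moonshine, whose group $A_9$ is not involved in $M_{24}$. We prove the existence of a genuine (not virtual) $A_9$-module, graded by $E_8/2E_8$, which contains nine copies of the Mathieu moonshine module. Its trace functions are vector-valued mock modular forms of weight $1/2$ with optimal growth. We construct $120$ of its $256$ sectors explicitly, using Virasoro highest weight vectors in a twisted Heisenberg module.
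\end{abstract}

\maketitle

\section{Introduction}

In monstrous moonshine \cite{CN,FLM,Bor}, the graded traces of a finite group are modular functions with as few poles as their invariance groups allow. A mock modular counterpart was found in 2010 by Eguchi, Ooguri, and Tachikawa \cite{EOT}. The elliptic genus of a $K3$ surface determines the series
\[H(\tau)=2q^{-1/8}(-1+45q+231q^2+770q^3+2277q^4+\cdots),\qquad q=e^{2\pi i\tau},\]
and $45$, $231$, $770$, $2277$ are degrees of irreducible representations of $M_{24}$. Series $H_g$ for all $g\in M_{24}$ were found in \cite{Ch,GHV1,GHV2,EH}, and Gannon \cite{Ga} proved that they are the traces on a graded module $K^\natural$. Cheng and Duncan \cite{CD} identified the analogue of the genus zero property. If $g$ has order $N$, then $H_g$ is mock modular on $\Gamma_0(N)$ and has a pole at only one cusp. This condition of \emph{optimal growth} also governs umbral moonshine \cite{CDH}.

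Much of what is known about the structure of $K^\natural$ concerns the octad group $2^4{:}A_8$, a maximal subgroup of $M_{24}$. Taormina and Wendland \cite{TW1} generated it by combining the symmetries of different Kummer surfaces. Beneish \cite{Be}, building on \cite{DMC,ACH}, gave vertex algebraic constructions for several subgroups of $M_{24}$, among them the subgroups $A_8$ and $2^4{:}A_7$ of the octad group. Gaberdiel, Keller, and Paul \cite{GKP} matched the part of $K^\natural$ on which $2^4$ acts non-trivially with twisted sectors of Kummer sigma models. This leaves the space of $2^4$-invariants, studied further in \cite{TW2}, on which $A_8$ acts. Its graded dimension, with the polar term included, is
\begin{equation}\label{obs}
2q^{-1/8}(-1+21q^2+35q^3+162q^4+(120+216)q^5+\cdots).
\end{equation}

We begin from the observation that $21$, $35$, $162$, $120$, and $216$ are degrees of irreducible representations of $A_9$. The last three exceed every irreducible degree of $A_8$. This cannot be accounted for inside $M_{24}$, or inside any umbral group, because none of these has order divisible by $3^4$. We prove that it is the beginning of a new moonshine.

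To state the result, let $D=E_8/2E_8$, with the quadratic form $Q(a)=(a,a)/2 \bmod 2$. The $135$ non-zero singular vectors of $D$ can be partitioned by nine totally singular $4$-spaces $L_1,\dots,L_9$. The stabilizer of this partition in $O(D)$ is a group $G\cong A_9$, which permutes the $L_i$ naturally \cite{Dye,Gow}. The stabilizer of $L_i$ in $G$ is $A_8=GL(L_i)$. Writing $\widehat L_i$ for the character group, we identify $\widehat L_i\rtimes GL(L_i)$ with the octad group, so that $GL(L_i)$ fixes a point outside the octad. For $\gamma\in G$ and $a$ in the fixed space $D^\gamma$, let $\chi_a(\gamma)$ be the number of $i$ with $a\in L_i=\gamma L_i$.

\begin{theorem}
There is an $A_9$-module
\[K=\bigoplus_{a\in D}K_a,\qquad K_a=\bigoplus_{0<n\in\Z+Q(a)/2}K_{a,n},\qquad \gamma K_{a,n}=K_{\gamma a,n},\]
with each $K_{a,n}$ finite-dimensional, which has the following properties.
\begin{enumerate}
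\item For each $i$, the space $\bigoplus_{a\in L_i}K_a$ is isomorphic to $K^\natural$ as a graded module for the octad group.
\item If $\gamma\in A_9$ has order $N$, then the series
\begin{equation}\label{trace}
H_{\gamma,a}(\tau)=-2\delta_{a,0}\,q^{-1/8}+\sum_{n>0}\tr(\gamma\mid K_{a,n})\,q^{n-1/8}\qquad(a\in D^\gamma)
\end{equation}
form a vector-valued mock modular form of weight $1/2$ on $\Gamma_0(N)$, with unitary multiplier and shadow $(\chi_a(\gamma)\eta^3)_a$. It is bounded at every cusp of $\Gamma_0(N)$ other than $\infty$. For odd $N$, the multiplier is that of $\eta^{-3}$ times the Weil representation of $D^\gamma$, twisted by a cubic character if $N=9$.
\item For each of the $120$ vectors with $Q(a)=1$, the sector $K_a$ consists of two copies of the space of Virasoro highest weight vectors in the twisted Heisenberg module of rank $7$. The stabilizer $L_2(8){:}3$ of $a$ acts as in \eqref{Ka}.
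\end{enumerate}
\end{theorem}

The series \eqref{obs} is $H_{e,0}$. Thus the moonshine of the octad group extends in two different directions, to $M_{24}$ and to $A_9$, and both extensions have genuine representations and optimal growth. Five of the eighteen classes of $A_9$ do not meet $A_8$. The two classes of order $9$ require functions which do not occur in Mathieu moonshine.

The space $D$ can be viewed as the group of charges and twists of a $2^4$-orbifold. From that viewpoint, an element of $G$ which moves $L_1$ is a duality of Kramers--Wannier type rather than an ordinary symmetry. Angius, Giaccari, Harrison, and Volpato \cite{AGHV} have studied such non-invertible symmetries for the Conway module and for $K3$ sigma models. Our theorem indicates that they have a mock modular moonshine of their own. We do not use this interpretation, and we do not construct a field theory. Outside the sectors in (3), our result is an existence theorem which relies on Gannon's. In particular it does not give a vertex algebraic construction of $K^\natural$.

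In Section \ref{s2} we define the functions $H_{\gamma,a}$, and in Section \ref{s3} we prove their modularity. In Section \ref{s4} we construct the sectors with $a\neq0$. In Section \ref{s5} we prove that $K_0$ exists and deduce the Main Theorem.

\section{The functions}\label{s2}

We write $\tau=x+iy$ and $\eta_k=\eta(k\tau)$, and put
\[E(\tau)=1-24\sum_{n>0}\sigma(n)q^n,\qquad \Lambda_k=\tfrac{k}{24}\bigl(kE(k\tau)-E(\tau)\bigr),\qquad F_2=\sum_{\substack{r>s>0\\ r-s\text{ odd}}}(-1)^rs\,q^{rs/2}.\]
For $g\in M_{24}$ of order $n_g$ with $\chi(g)$ fixed points, the series of Mathieu moonshine are given by
\begin{equation}\label{Hg}
\eta^3H=48F_2-2E,\qquad H_g=\frac{\chi(g)}{24}H-\frac{F_g}{\eta^3}.
\end{equation}
We need the following cases (see \cite[Section 2]{Ga} or \cite[Table 1]{PZ}). Here $f_{14}=\eta_1\eta_2\eta_7\eta_{14}$ and $f_{15}=\eta_1\eta_3\eta_5\eta_{15}$, and algebraically conjugate classes share a series.
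\[\begin{array}{c|c|l||c|c|l}
g&\chi&F_g&g&\chi&F_g\\\hline
1A&24&0&6A&2&2(\Lambda_6-\Lambda_2-\Lambda_3)\\
2A&8&16\Lambda_2&7A&3&\Lambda_7\\
2B&0&8\Lambda_4-24\Lambda_2=2\eta_1^8/\eta_2^4&8A&2&\Lambda_8-\Lambda_4\\
3A&6&6\Lambda_3&10A&0&2\eta_1^3\eta_2\eta_5/\eta_{10}\\
4A&0&4\Lambda_2-6\Lambda_4+2\Lambda_8=2\eta_2^8/\eta_4^4&12A&0&2\eta_1^3\eta_4^2\eta_6^3/(\eta_2\eta_3\eta_{12}^2)\\
4B&4&4\Lambda_4-4\Lambda_2&14A&1&(\Lambda_{14}-\Lambda_2-\Lambda_7-14f_{14})/3\\
4C&0&2\eta_1^4\eta_2^2/\eta_4^2&15A&1&(\Lambda_{15}-\Lambda_3-\Lambda_5-15f_{15})/4\\
5A&4&2\Lambda_5&&&
\end{array}\]
In particular,
\begin{equation}\label{rel}
H_{2A}+H_{2B}=2H_{4B},\qquad H_{4B}+H_{4A}=2H_{8A}.
\end{equation}
A form $f$ with shadow $\chi\eta^3$ has the completion
\begin{equation}\label{compl}
\widehat f=f+\chi\sum_{k\geq0}(-1)^k\operatorname{erfc}\bigl((2k+1)\sqrt{\pi y/2}\bigr)\,q^{-(2k+1)^2/8}.
\end{equation}
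We let $M=\sm{*}{*}{c}{d}\in SL_2(\Z)$ act in weight $1/2$ by $f|M=\eta^{-3}\cdot((\eta^3f)|_2M)$. We use two known results.
\begin{itemize}
\item[(M1)] \cite[Theorem A]{Ga}. There is an $M_{24}$-module $K^\natural=\bigoplus_{n\geq1}K^\natural_n$ such that $H_g=-2q^{-1/8}+\sum_n\tr(g\mid K_n^\natural)q^{n-1/8}$.
\item[(M2)] \cite{CD}. The shadow of $H_g$ is $\chi(g)\eta^3$. If $n_g\mid c$, then $\wH_g|M=e^{2\pi icd/(n_gh_g)}\wH_g$, where $h_g$ is the length of the shortest cycle of $g$. If $n_g\nmid c$, then $\wH_g|M$ is bounded as $y\to\infty$.
\end{itemize}

We add two series to the list. Recall the cubic theta function \cite{BBG}
\begin{equation}\label{b}
b(\tau)=\frac{\eta_1^3}{\eta_3}=\sum_{m,n\in\Z}e^{2\pi i(m-n)/3}q^{m^2+mn+n^2}
=1-3\sum_{k>0}\Bigl(\frac k3\Bigr)\Bigl(\frac{q^k}{1-q^k}-\frac{3q^{3k}}{1-q^{3k}}\Bigr),
\end{equation}
which has weight $1$, level $9$, and character $(\frac{\cdot}{3})$. For the symbols $g=9A,9B$ we set $n_g=9$, $\chi(g)=0$, $F_{9A}=2b(\tau)b(6\tau)$, and $F_{9B}=2b(\tau)b(3\tau)$. Then \eqref{Hg} gives
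\[H_{9A}=-\frac{2\eta_6^3}{\eta_3\eta_{18}},\qquad H_{9B}=-\frac{2\eta_3^2}{\eta_9}.\]

We now define $H_{\gamma,a}$. If $\gamma$ stabilizes $L=L_i$ and $a\in L^\gamma$, we put
\begin{equation}\label{sing}
H_{\gamma,a}=\frac1{16}\sum_{t\in\widehat L}t(a)H_{t\gamma}.
\end{equation}
This covers all non-zero singular $a\in D^\gamma$. If $\gamma$ stabilizes no $L_i$, we define $H_{\gamma,0}$ by the last five rows of Table \ref{t1}. Classes of $A_9$ are named by their cycle types, with fixed points omitted.

\begin{table}[ht]
\[\begin{array}{c|r|r|r|l}
\gamma&\text{elements}&\nu_0&\nu_1&H_{\gamma,0}\\\hline
e&1&135&120&(H_{1A}+15H_{2A})/16\\
2^2&378&15&0&(H_{2A}+3H_{4B})/4\\
2^4&945&7&8&(H_{2A}+3H_{2B}+4H_{4A})/8\\
3&168&0&0&H_{3A}\\
3^2&3360&9&6&(H_{3A}+3H_{6A})/4\\
4\cdot2&7560&3&0&(H_{4B}+H_{8A})/2\\
4^2&11340&3&0&(H_{4B}+H_{4A}+2H_{4C})/4\\
5&3024&0&0&H_{5A}\\
3\cdot2^2&7560&0&0&H_{6A}\\
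6\cdot2&30240&1&2&(H_{6A}+H_{12A})/2\\
7&25920&2&1&(H_{7A}+H_{14A})/2\\
5\cdot3&24192&0&0&H_{15A}\\\hline
3^3&2240&0&3&(3H_{6A}-H_{3A})/2\\
9A&20160&0&3&H_{9A}\\
9B&20160&0&0&H_{9B}\\
5\cdot2^2&9072&0&0&H_{10A}\\
4\cdot3\cdot2&15120&0&0&H_{12A}
\end{array}\]
\caption{Here $\nu_j$ is the number of non-zero $a\in D^\gamma$ with $Q(a)=j$.}\label{t1}
\end{table}

\begin{Lemma}\label{group}
The group $G$ is transitive on the non-singular vectors of $D$, with stabilizer $R\cong L_2(8){:}3$. For a suitable naming of the two classes of $9$-cycles, the numbers $\nu_j$ are as in Table \ref{t1}. The first twelve rows of the table agree with \eqref{sing}.
\end{Lemma}

\begin{proof}
An element of order $5$ stabilizes some $L=L_i$ and fixes no non-zero vector of $L$ or of its dual $D/L$. So the stabilizer of a non-singular vector has index divisible by $5$ and at most $120$. The maximal subgroups of $A_9$ of smaller index have index $9$, $36$, or $84$ \cite{At}, and $A_8$ has no subgroup of index $5$ or $10$. The stabilizer is therefore a maximal subgroup of index $120$, which is $L_2(8){:}3$.

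The values $\nu_1$ form the permutation character on $G/R$, and follow from the classes of $R$ listed below. If a $9$-cycle fixes a non-zero vector, its fixed space is a plane with no non-zero singular vector, so $\nu_1=3$. Hence the three classes of order $9$ in $R$ lie in one class of $G$, which we call $9A$. An element of $9A$ lies in the subgroup $L_2(8)$ for exactly one of its three non-zero fixed vectors.

If $\gamma$ stabilizes $L$, then $t\gamma$ acts on the octad with the cycle type of $\gamma\in A_8$, and on the other $16$ points as the affine map $v\mapsto\gamma v+t$. The resulting cycle shape depends only on the image of $t$ in the dual of $L^\gamma$. Running through the classes of $GL_4(2)$ gives the last column, in which the denominator is $|L^\gamma|$ and the first term comes from $t=0$. (The types $2^4$, $2^2$, $4^2$, $4\cdot2$ have Jordan blocks $(2,1,1)$, $(2,2)$, $(3,1)$, $(4)$.) Finally, $\nu_0=\chi_0(\gamma)(|L^\gamma|-1)$.
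\end{proof}

The group $R$ lies in the Weyl group of $E_7$, and we let $\mathfrak h=E_7\otimes\mathbb C$ be the resulting irreducible representation. Let $\omega$ be a non-trivial character of $R/L_2(8)$. For $\gamma\in R$ write $\det(1-X\gamma\mid\mathfrak h)=\prod_k(1-X^k)^{m_k}$. The classes of $R$ are as follows. Each of the last three columns stands for two classes, and these are the classes on which $\omega\neq1$.
\[\begin{array}{c|ccccc|ccc}
\text{type in }A_9&e&2^4&3^3&7&9A&3^2&6\cdot2&9A\\\hline
|C_R(\gamma)|&1512&24&27&7&9&18&6&9\\
\prod k^{m_k}&1^7&2^4/1&3^3/1^2&7&1\cdot9/3&1\cdot3^2&2\cdot6/1&1\cdot9/3
\end{array}\]
For non-singular $a$ and $\gamma$ in its stabilizer $R$, we define
\begin{equation}\label{nonsing}
\begin{aligned}
P_\gamma&=\eta_2\prod_k\Bigl(\frac{\eta_{2k}}{\eta_k}\Bigr)^{m_k}=\sum_{n\geq0}p_\gamma(n)q^{n+3/8},\\
H_{\gamma,a}&=\sum_{n\geq0}\bigl(\omega(\gamma)^{n-1}+\omega(\gamma)^{1-n}\bigr)p_\gamma(n)q^{n+3/8}.
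\end{aligned}
\end{equation}
Thus $H_{\gamma,a}=2P_\gamma$ when $\omega(\gamma)=1$.

\begin{Lemma}\label{outer}
Put $w=\eta_3\eta_{18}^3/(\eta_6\eta_9^2)$. Then $P_{9A}=\eta_9+w$. If $\omega(\gamma)\neq1$, then for $\gamma$ of type $3^2$, $6\cdot2$, or $9A$, the series $H_{\gamma,a}$ is respectively
\[-P_{3^3},\qquad-\frac{\eta_2^5\eta_3\eta_{12}^2}{\eta_1^2\eta_4^2\eta_6^3},\qquad 2w-\eta_9.\]
\end{Lemma}

\begin{proof}
Let $\psi(q)=\sum_{k\geq0}q^{k(k+1)/2}=q^{-1/8}\eta_2^2/\eta_1$. In these three cases $q^{-3/8}P_\gamma$ is $\psi(q)$, $\psi(-q)$, or $\psi(q)$ times a series in $q^3$. The terms of $\psi(q)$ with exponent $1$ modulo $3$ sum to $q\psi(q^9)$, and all other exponents are divisible by $3$. The claims now follow from the classical identities (see \cite{LO})
\[\frac{\eta_2^2}{\eta_1}-\frac{\eta_{18}^2}{\eta_9}=\frac{\eta_6\eta_9^2}{\eta_3\eta_{18}},\qquad
\frac{\eta_2^2}{\eta_1}-3\frac{\eta_{18}^2}{\eta_9}=\frac{\eta_1^2\eta_6}{\eta_2\eta_3},\]
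with $q$ replaced by $-q$ for the type $6\cdot2$.
\end{proof}

\section{Modularity}\label{s3}

Averaging the fixed points of $t\gamma$ as in \eqref{sing} gives $\delta_{a,0}(\chi_0(\gamma)-1)$ from the octad and $1$ from its complement. So the series \eqref{sing} has shadow $\chi_a(\gamma)\eta^3$. All other $H_{\gamma,a}$ have shadow $0$ and $\chi_a(\gamma)=0$. We write $\mathbf H_\gamma=\sum_{a\in D^\gamma}\wH_{\gamma,a}e_a$, where the $e_a$ form an orthonormal basis of $\mathbb C[D^\gamma]$.

If $\gamma$ has odd order, then $D^\gamma$ is non-degenerate. Put $\kappa=\sum_{a\in D^\gamma}(-1)^{Q(a)}$. The Weil representation $\rho$ factors through $SL_2(\F_2)$, and on $S=\sm{0}{-1}{1}{0}$ and $T=\sm1101$ it is given by
\[\rho(S)e_a=\kappa^{-1}\sum_{a'\in D^\gamma}(-1)^{(a,a')}e_{a'},\qquad\rho(T)e_a=(-1)^{Q(a)}e_a.\]

\begin{Proposition}\label{odd}
If $\gamma$ has odd order $N$, the functions $H_{\gamma,a}$ have the modular properties in part (2) of the Main Theorem.
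\end{Proposition}

\begin{proof}
The types $3$, $5$, and $5\cdot3$ are covered by (M2). The eta quotients $F_{9B}$ and $F_{9A}$ transform by characters of $\Gamma_0(9)$ and $\Gamma_0(18)$, and by \eqref{b} these are trivial on $\Gamma_0(27)$ and $\Gamma_0(54)$. Both characters thus come from the group $\Gamma_0(9)/\Gamma_0(27)$ of order $3$. The order of $\eta_k$ at a cusp with denominator $c$ is $\gcd(k,c)^2/24k$, so $H_{9A}$ and $H_{9B}$ are bounded there when $9\nmid c$. This settles $9B$.

For the other types we use the standard lift to the Weil representation. Choose $M\in\Gamma_0(3N)$ with $M\equiv S\pmod 2$. Suppose that $u$ transforms under $\Gamma_0(2N)$ by a character $\xi$ of $\Gamma_0(N)$ which is trivial on $\Gamma_0(3N)$, and put $v_0=u|M$ and $v_1=u|MT$. As $1$, $M$, $MT$ represent $\Gamma_0(2N)\backslash\Gamma_0(N)$, the vector
\begin{equation}\label{lift}
u\,e_0+\kappa^{-1}\sum_{a\in D^\gamma}\bigl(v_0+(-1)^{Q(a)}v_1\bigr)e_a
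\end{equation}
transforms under $\Gamma_0(N)$ by $\xi\rho$.

For $N=1,3,7$ let $(g,g')=(1A,2A)$, $(3A,6A)$, $(7A,14A)$, and take $u=\wH_{g'}$. For $k\mid N$, the matrix $M$ fixes the completion of $E(k\tau)$ and sends that of $E(2k\tau)$ to that of $\frac14E(k\tau/2)$. The newform $f_{14}=\sum\alpha(n)q^n$ has Atkin--Lehner sign $+1$ at $2$, so $f_{14}|_2M=\frac12f_{14}(\tau/2)$. Using the Hecke relation for $E$ at $2$ and $\alpha(2n)=-\alpha(n)$, we obtain $v_0+v_1=\wH_g-\wH_{g'}$ and
\[\eta^3(v_0-v_1)=\begin{cases}
32\sum\sigma(n)q^{n/2}=32\eta^3P_e&(N=1),\\
-4\sum(\sigma(n)-9\sigma(n/3))q^{n/2}=-4\eta^3P_{3^3}&(N=3),\\
\frac23\sum(7\alpha(n)-\sigma(n)+49\sigma(n/7))q^{n/2}=4\eta^3P_7&(N=7),
\end{cases}\]
with sums over odd $n>0$. After $\tau\mapsto2\tau$, the equalities on the right take place in $M_2(\Gamma_0(4N))$, where the Sturm bounds are $1$, $4$, and $8$. They hold because both sides begin $32q$, $-4(q-5q^3)$, and $4(q-3q^3-q^5+8q^7)$ respectively. The types $e$, $3^2$, $3^3$, $7$ have $\kappa=16,4,-2,2$. Comparison with \eqref{sing}, Table \ref{t1}, and Lemma \ref{outer} shows that \eqref{lift} equals $\mathbf H_\gamma$ in each case. Boundedness follows from (M2).

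For $9A$ take $u=\frac23H_{9A}$. Writing $M=\sm{2r}{s}{27t}{2d}$, we have $6M\tau=\sm{4r}{3s}{9t}{d}(3\tau/2)$. Hence $F_{9A}|_2M=-b(\tau)b(3\tau/2)$. The identity $b(\tau)=b(4\tau)-3\eta_2^2\eta_{12}^3/(\eta_4\eta_6^2)$ of \cite{HGB} then gives
\[v_0=-\tfrac13H_{9A}-2w,\qquad v_1=-\tfrac13H_{9A}+2w.\]
Since $\kappa=-2$, the lift is $(H_{9A},2w,2w,2w)$. By Lemma \ref{outer}, $\mathbf H_\gamma$ is the sum of this vector and $(0,2,-1,-1)\eta_9$. The representation $\rho$ acts on $(0,2,-1,-1)$ by the sign character of $SL_2(\F_2)$, so it remains to see that $\eta_9$ has character $\xi\cdot\mathrm{sgn}$. On $\Gamma_0(18)$ this is the character of $w=(v_1-v_0)/4$. The three eta quotients in $P_{9A}=\eta_9+w$ transform by characters of $\Gamma_0(18)$, which must coincide. Finally, $\Gamma_0(18)$ normally generates $\Gamma_0(9)$. Boundedness follows from that of $H_{9A}$ and $\eta_9$.
\end{proof}

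\begin{Proposition}\label{even}
The same holds if $\gamma$ has even order $N$.
\end{Proposition}

\begin{proof}
We express the components linearly in functions which $\Gamma_0(N)$ permutes up to roots of unity, and check that $\sum_a|\wH_{\gamma,a}|^2$ is an invariant Hermitian form in these functions. This gives a unitary multiplier on the image of the linear map, which we extend trivially on its orthogonal complement. The functions will be $\Gamma_0(N)$-translates of series $\wH_g$ with $N\mid n_g$, so boundedness follows from (M2).

For the types $3\cdot2^2$, $5\cdot2^2$, and $4\cdot3\cdot2$ there is a single component, and (M2) applies directly. For $4^2$, Parseval's identity gives the form $\frac14(|\wH_{4B}|^2+|H_{4A}|^2+2|H_{4C}|^2)$.

For $2^2$ and $4\cdot2$ let $(g,g',k)=(2A,4B,4)$ and $(4B,8A,2)$. Put $u=\wH_{g'}$ and $v=\wH_g-u$. By \eqref{rel} and (M2), the group $\Gamma_0(N)$ fixes $u+v$ and acts on $u-v$ by a sign, so it permutes $u$ and $v$. The form is
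\[|u+v/k|^2+(k^2-1)|v/k|^2=|u|^2+|v|^2+\tfrac2k\operatorname{Re}(u\bar v).\]

For $2^4$ and $6\cdot2$ let $u=H_{4A}$ and $u=H_{12A}$, and put $v=u|\sm10N1$. As $\Gamma_0(2N)$ has index $2$ in $\Gamma_0(N)$, the latter permutes $u$ and $v$ up to roots of unity. The matrix $\sm10N1$ is the conjugate of $\tau\mapsto\tau-\frac12$ by $\tau\mapsto-1/(2N\tau)$. From $|\eta(-1/\tau)|=|\tau|^{1/2}|\eta(\tau)|$ and $|\eta(\tau+\frac12)|=|\eta_2^3/(\eta_1\eta_4)|$ we find that, up to constants of modulus one,
\[v=\frac{8\eta_1\eta_4^4}{\eta_2^4}\quad(N=2),\qquad v=\frac{2\eta_2^5\eta_3\eta_{12}^2}{\eta_1^2\eta_4^2\eta_6^3}\quad(N=6).\]
There are $8$ and $2$ non-singular components. By \eqref{nonsing} and Lemma \ref{outer}, they contribute $\frac12|v|^2$ in both cases. By Parseval's identity, the other components contribute $\frac12|u|^2$ plus $\frac18(|\wH_{2A}|^2+3|H_{2B}|^2)$ or $\frac12|\wH_{6A}|^2$ respectively. The total is invariant.
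\end{proof}

\section{Module construction I}\label{s4}

Here we construct $K_a$ for $a\neq0$. First let $a$ be non-singular, with stabilizer $R$. The Heisenberg vertex operator algebra of $\mathfrak h$ has the $(-1)$-twisted module
\[W=\operatorname{Sym}\bigl(\mathfrak h\otimes t^{-1/2}\mathbb C[t^{-1}]\bigr).\]
It is a unitary Virasoro module of central charge $7$ and lowest weight $7/16$, and the action of $R$ commutes with the Virasoro operators $L(m)$ \cite{FLM}. For $n\geq0$ we define
\begin{equation}\label{Ka}
\begin{aligned}
W_n&=\{v\in W: L(0)v=(\tfrac7{16}+\tfrac n2)v,\ L(m)v=0\text{ for all }m>0\},\\
K_{a,n+1/2}&=W_n\otimes(\omega^{n-1}\oplus\omega^{1-n}).
\end{aligned}
\end{equation}

\begin{Lemma}\label{heis}
The trace functions of $R$ on $K_a$ are the series $H_{\gamma,a}$ of \eqref{nonsing}.
\end{Lemma}

\begin{proof}
By unitarity, $W$ is a direct sum of irreducible highest weight modules. Verma modules with central charge greater than $1$ and positive highest weight are irreducible \cite{KR}. Taking the trace of $\gamma q^{2L(0)-7/8}$ on $W$ therefore gives
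\[\prod_{k>0}\det(1-q^{2k-1}\gamma\mid\mathfrak h)^{-1}=\prod_{k>0}(1-q^{2k})^{-1}\sum_{n\geq0}\tr(\gamma\mid W_n)q^n.\]
Hence $\tr(\gamma\mid W_n)=p_\gamma(n)$.
\end{proof}

\begin{Example}
The spaces $W_0$, $W_1$, $W_2$ are irreducible representations of $R$, of dimensions $1$, $7$, $27$. The proof of Proposition \ref{odd} identifies $8H_{e,a}$ with the part of $H_{2A}|S$ with exponents in $\frac38+\Z$. So these dimensions already occur in the $2A$-twisted sector of generalised Mathieu moonshine \cite{GPRV}, although $R$ is not involved in $M_{24}$.
\end{Example}

Next let $0\neq a\in L_1$. Its stabilizer in $G$ lies in $GL(L_1)$, and so acts on
\[K_{a,n}=\{v\in K_n^\natural: tv=t(a)v\text{ for all }t\in\widehat L_1\}.\]
By (M1), the trace functions are the series \eqref{sing}. The group $G$ has two orbits on $D\setminus\{0\}$. Inducing these two modules to $G$ defines $\bigoplus_{a\neq0}K_a$.

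\section{Module construction II}\label{s5}

Write $H_{\gamma,0}=\sum_{n\geq0}c_\gamma(n)q^{n-1/8}$. To obtain $K_0$ we must show that $\gamma\mapsto c_\gamma(n)$ is a character of $A_9$ for each $n\geq1$. By (M1), its restriction to $A_8$ is the character of the $2^4$-invariants in $K_n^\natural$. As in \cite{Ga}, we treat integrality by congruences and positivity by estimates.

\begin{Proposition}\label{virtual}
Each function $\gamma\mapsto c_\gamma(n)$ is a virtual character of $A_9$.
\end{Proposition}

\begin{proof}
By Brauer's theorem it suffices to consider nilpotent subgroups, and we may assume that they fix none of the nine points. Such a subgroup is not a $2$-group, so it centralizes an element of odd prime order. Inspection of these centralizers shows that it lies in a conjugate of $3\times D_8$, $5\times2^2$, or the Sylow subgroup $3\wr3$. Here $D_8\subset A_6$ is dihedral of order $8$.

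Write either of the first two groups as $\langle z\rangle\times P$, where $z$ is a $p$-cycle. For $d\in P$ put $f_0(d)=c_d(n)$ and $f_1(d)=c_{zd}(n)$. Our class function is
\[1\otimes f_1+\mathrm{reg}\otimes(f_0-f_1)/p,\]
and $f_0$ is a character of $P$. The centralizers $3.A_6$ and $5\times A_4$ of the classes $3A$ and $5A$ of $M_{24}$ also contain a copy of $\langle z\rangle\times P$. In that copy the elements $zd$ lie in $3A,6A,12A$ or in $5A,10A$, according to their orders. So $f_1(d)=\tr(zd\mid K_n^\natural)$ by Table \ref{t1}. The multiplicities of $f_1$ are thus algebraic integers. They are also rational, so $f_1$ is a virtual character.

As $p$ is prime to $|P|$, it remains to show that $f_0(d)\equiv f_1(d)\pmod p$ for all $d$. This is automatic if $zd$ fixes a point. Otherwise $p=3$ and $d$ has type $4\cdot2$, or $p=5$ and $d$ has type $2^2$. By (M1) we have $H_{12A}\equiv H_{4A}\pmod3$ and $H_{10A}\equiv H_{2B}\pmod5$. The required congruences then follow from \eqref{rel}, which gives
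\[H_{4\cdot2,0}-H_{4A}=\tfrac32(H_{4B}-H_{8A}),\qquad H_{2^2,0}-H_{2B}=\tfrac54(H_{2A}-H_{4B}).\]

Now consider $3\wr3$. Let $u_0,u_1,u_2,u_3,v_A,v_B$ be the values at $e,3,3^2,3^3,9A,9B$. The table gives $u_3=2u_2-u_1$. The base group has $1,6,12,8$ elements of the first four types. Each of its two non-trivial cosets consists of three cosets of the derived subgroup, of types $3^3$, $9A$, and $9B$. Put
\[m=(u_0-2u_1+u_2)/27,\qquad t=(u_3+v_A+v_B)/3.\]
The characters of degree $3$ are induced from the base, and have multiplicity $m$ or $m+(u_1-u_2)/3$. The linear characters have multiplicity $(m+u_2+2t)/3$ or $(m+u-t)/3$ with $u\in\{u_2,u_3,v_A,v_B\}$. These are all integers provided that
\begin{equation}\label{cong}
\begin{gathered}
u_1\equiv u_2\equiv u_3\equiv v_A\equiv v_B\pmod3,\\
27(m+u_2-t)=u_0+7u_1+10u_2-9(v_A+v_B)\equiv0\pmod{81}.
\end{gathered}
\end{equation}
From \eqref{Hg} we compute
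\begin{align*}
\eta^3H_{e,0}&=\tfrac12\bigl(E(\tau)-5E(2\tau)\bigr)+18F_2,\\
\eta^3H_{3,0}&=\tfrac14\bigl(E(\tau)-9E(3\tau)\bigr)+12F_2,\\
\eta^3H_{3^2,0}&=\tfrac14\bigl(E(2\tau)-9E(6\tau)\bigr)+6F_2.
\end{align*}
Let $\Sigma_k=\sum_n\sigma(n)q^{kn}$. Since $(\frac k3)\equiv k\pmod 3$, formula \eqref{b} gives $b\equiv1-3\Sigma_1\pmod9$. So $\eta^3H_{\gamma,0}\equiv-2\pmod3$ for all $\gamma$ of order $3$ or $9$, which is the first line of \eqref{cong}. Modulo $9$ we also have
\begin{align*}
\tfrac19\eta^3(H_{e,0}+7H_{3,0}+10H_{3^2,0})&=-4-6\Sigma_1+42\Sigma_3+60\Sigma_6+18F_2\\
&\equiv-4+12\Sigma_1+6\Sigma_3+6\Sigma_6\equiv\eta^3(H_{9A}+H_{9B}),
\end{align*}
which is the second line.
\end{proof}

For positivity we need explicit estimates. In the next two lemmas, $g$ is one of the fifteen classes of $M_{24}$ listed in Section \ref{s2}, or $9A$, or $9B$.

\begin{Lemma}\label{cusp}
For each $M=\sm**cd\in SL_2(\Z)$ there is a constant $\epsilon$ with $|\epsilon|\leq2$, equal to $0$ unless $n_g\mid c$, such that $|(\wH_g|M)-\epsilon q^{-1/8}|\leq110$ for $y\geq\sqrt3/2$.
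\end{Lemma}

\begin{proof}
We first show that $|(F_g|_2M)(\tau)|\leq48$ on the line $y=\sqrt3/2$. We may assume $g\neq1A$. Let $N=n_g$, except that $N=18$ for $9A$. The quantity depends only on the point $(c:d)\in\mathbb P^1(\Z/N)$. Reduce $c$ and $d$ modulo $N$ so that $|c|$ and $|cx+d|$ are at most $N/2$, and remove their common factor. Then $r=|c\tau+d|^2$ satisfies $3/4\leq r\leq7N^2/16$, and we must bound $r^{-1}|F_g|$ at a point of height $Y=\sqrt3/(2r)$.

For $g\in M_{24}$, the constant term of $F_g$ lies in $[0,2]$, and its $n$th coefficient has modulus at most $A\sigma(n)$. We may take $A=32$ for $n_g\leq7$, and $A=8,11,10,\frac{28}3,\frac{15}2$ for $n_g=8,10,12,14,15$. Indeed, the coefficients of $\Lambda_k$ lie in $[0,k\sigma(n)]$, and those of a weight two newform have modulus at most $\sigma(n)$. The forms $F_{2B}$ and $F_{4C}$ are twice signed theta series of sublattices of $\Z^4$, so their coefficients have modulus at most $16\sigma(n)$. Also $F_{4A}(\tau)=F_{2B}(2\tau)$, and comparison up to the Sturm bounds $6$ and $8$ gives
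\begin{align*}
F_{10A}&=\tfrac1{24}\bigl(25F_{2B}(5\tau)-F_{2B}(\tau)\bigr)-\tfrac{20}3\eta_2^2\eta_{10}^2,\\
F_{12A}&=\tfrac18\bigl(9F_{4A}(3\tau)-F_{4A}(\tau)\bigr)-6\eta_2\eta_4\eta_6\eta_{12},
\end{align*}
in which the eta products are newforms. In all cases $AN^2\leq1850$. Since
\[\sum_n\sigma(n)e^{-2\pi nY}=\sum_k\frac1{4\sinh^2(\pi kY)}\leq\frac1{24Y^2},\]
we get $r^{-1}|F_g|\leq2/r+Ar/18<48$.

For $9A$ and $9B$, summing the theta series \eqref{b} over one variable at a time gives $|b|\leq(1+(2Y)^{-1/2})(1+(3Y/2)^{-1/2})$ at height $Y$. The resulting bound for $r^{-1}|F_g|$ is convex in $\sqrt r$, and it is less than $41$ at both ends of the range.

By (M2) and the proof of Proposition \ref{odd}, there is an $\epsilon$ as in the statement for which the periodic holomorphic function
\[\tfrac{\chi(g)}{24}H-\eta^{-3}(F_g|_2M)-\epsilon q^{-1/8}\]
is bounded for $y\geq\sqrt3/2$. Its modulus is then greatest on the boundary line, where $|\eta|^{-3}<2.01$, $|H|<5$, and $|q^{-1/8}|<2$. By \eqref{compl}, $|\wH-H|<13$ throughout the region. As either $\chi(g)\leq8$ or $F_g=0$, the total is less than $110$.
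\end{proof}

Let $C_g(n)$ be the coefficient of $q^{n-1/8}$ in $H_g$, and put $s=\sqrt{8n-1}$. With $\varphi$ denoting Euler's function, define
\[\mathcal E_N=1.6\,(Ns)^{1/4}\bigl(110+2e^{\pi s/(16N)}\bigr)e^{\pi s/(4N)},\qquad B_N=\mathcal E_N+\frac{7\varphi(N)}{N\sqrt s}\,e^{\pi s/(2N)}.\]

\begin{Lemma}\label{coef}
For $n\geq3$ we have $|C_g(n)|\leq B_{n_g}$ and $C_{1A}(n)\geq\frac4se^{\pi s/2}-2\mathcal E_1$.
\end{Lemma}

\begin{proof}
Put $N=n_g$. We have $C_g(n)=\int_{-1/2}^{1/2}\wH_g(\tau)q^{1/8-n}\,dx$, and we take $y=1/(Ns)$, so that $|q^{1/8-n}|=e^{\pi s/(4N)}$. Let $h=y/|c\tau+d|^2\geq\sqrt3/2$ be the greatest height in the $SL_2(\Z)$-orbit of $\tau$, where $c>0$. By Lemma \ref{cusp},
\[|\wH_g(\tau)|\leq(h/y)^{1/4}\bigl(110+2e^{\pi h/4}\bigr),\]
and the exponential term may be dropped unless $N\mid c$.

The inequality $h>t$ forces $c<(ty)^{-1/2}$ and $|cx+d|<(y/t)^{1/2}$, so it holds on a set of measure at most $2/t$. Hence $\int h^{1/4}dx\leq\frac43\cdot2^{1/4}<1.6$. If $N\mid c$, then $h\leq s/(4N)$ unless $c=N$ and $|x+d/N|<\sqrt3y$. These exceptional intervals have total length $2\sqrt3\varphi(N)y$, and $h\leq s/N$ on them. The exponential term on these intervals contributes at most $B_N-\mathcal E_N$, and everything else contributes at most $\mathcal E_N$.

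For $g=1A$ we have $\wH(\tau)=-(-i\tau)^{-1/2}\wH(-1/\tau)$. So $C_{1A}(n)$ differs by at most $\mathcal E_1$ from the integral of $2(-i\tau)^{-1/2}e^{\pi i/(4\tau)}q^{1/8-n}$ over $|x|<\sqrt3y$. Complete this segment by two vertical rays running down to $-i\infty$. By Hankel's formula, applied termwise, the integral becomes $\frac8s\cosh(\pi s/2)$. The rays contribute at most $\frac{16}{\pi s^2}s^{1/2}e^{5\pi s/16}<\mathcal E_1$.
\end{proof}

\begin{Proposition}\label{positive}
For $n\geq1$, the function $\gamma\mapsto c_\gamma(n)$ is the character of an $A_9$-module.
\end{Proposition}

\begin{proof}
By Proposition \ref{virtual}, it is enough to show that the multiplicities are non-negative. This holds whenever $c_e(n)>U(n)$, where $U(n)=\sum_{\gamma\neq e}|c_\gamma(n)|$.

Substitute Table \ref{t1} and collect the $C_g(n)$ according to $n_g$. Lemma \ref{coef} gives
\[c_e(n)-U(n)\geq\frac{e^{\pi s/2}}{4s}-\frac{\mathcal E_1}8-568B_2-2128B_3-18900\max_{N=4,5}B_N-162084\max_{6\leq N\leq15}B_N.\]
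At $n=33$ the first term exceeds $1.78\cdot10^9$. There $\mathcal E_1$, $B_2$, $B_3$, and the two maxima are less than $1.8\cdot10^8$, $570000$, $41000$, $14000$, and $5000$ respectively. So the subtracted terms total less than $1.52\cdot10^9$. The ratio of each of them to the first term decreases with $s$ from there on. This proves the claim for $n\geq33$.

For $n\leq32$ we expand \eqref{Hg}, dividing recursively by $\eta^3=\sum_{k\geq0}(-1)^k(2k+1)q^{(2k+1)^2/8}$. For $23\leq n\leq32$ we find $\frac12c_e(n)\geq15632715$ and $\frac12U(n)<1.1\cdot10^7$. We also find
\[\begin{array}{c|rrrrrrr}
n&16&17&18&19&20&21&22\\\hline
\frac12c_e(n)&541485&906822&1504645&2454543&3967557&6326685&10000989\\
\frac12U(n)&394065&683298&989665&759213&1264521&1542015&1403001
\end{array}\]
For $n=1$ the class function is zero. For $2\leq n\leq15$, the character table of $A_9$ \cite{At} gives the multiplicities in Table \ref{t2}.
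\end{proof}

\begin{table}[ht]
\small\setlength{\arraycolsep}{3.5pt}
\[\begin{array}{r|*{17}{r}}
n&1&8&21&27&28&35&35'&42&48&56&84&105&120&162&168&189&216\\\hline
2&0&0&\frac12&0&0&0&0&0&0&0&0&0&0&0&0&0&0\\
3&0&0&0&0&0&1&0&0&0&0&0&0&0&0&0&0&0\\
4&0&0&0&0&0&0&0&0&0&0&0&0&0&1&0&0&0\\
5&0&0&0&0&0&0&0&0&0&0&0&0&1&0&0&0&1\\
6&0&0&0&0&1&0&0&1&0&0&0&1&0&1&1&1&1\\
7&0&0&0&0&0&1&1&0&0&1&1&1&2&1&2&2&2\\
8&0&0&1&1&1&0&0&0&2&1&2&2&2&5&4&4&5\\
9&0&1&0&1&0&2&3&3&2&3&4&5&6&6&7&9&10\\
10&0&1&3&2&4&2&2&4&5&5&7&10&9&16&16&17&19\\
11&0&0&3&4&3&7&7&6&7&10&15&17&24&25&28&32&37\\
12&0&4&7&9&12&10&10&14&16&17&25&34&34&55&54&59&68\\
13&1&4&10&16&13&22&22&24&26&32&49&59&72&87&94&108&124\\
14&1&8&25&26&31&31&31&42&52&55&84&106&117&169&170&190&217\\
15&2&13&33&48&44&67&68&74&80&100&148&183&214&275&292&331&377
\end{array}\]
\caption{Half the multiplicities in $K_{0,n}$. The column $21$ applies to each of the two conjugate characters. The character $35$ takes the value $2$ on $9B$.}\label{t2}
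\end{table}

\begin{proof}[Proof of the Main Theorem]
Let $K_{0,n}$ be the module given by Proposition \ref{positive}, and take the other sectors from Section \ref{s4}. The series \eqref{trace} are then the functions of Section \ref{s2}. So (2) follows from Propositions \ref{odd} and \ref{even}, and (3) holds by construction. As a $GL(L_1)$-module, $K_{0,n}$ is isomorphic to the space of $\widehat L_1$-invariants in $K^\natural_n$, because the characters agree. The $K_{a,n}$ with $0\neq a\in L_1$ are the remaining eigenspaces. This proves (1) for $i=1$, and the other cases follow by conjugation in $G$.
\end{proof}

\begin{remark}
The symmetry cannot be enlarged to the group $\Omega_8^+(2)$, in which $A_9$ is maximal. The irreducible degrees of $\Omega_8^+(2)$ up to $42$ are $1$, $28$, and $35$ \cite{At}, whereas $K_{0,2}=21\oplus\overline{21}$ has no invariant vector.
\end{remark}

\begin{remark}
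Let $\mu(\tau,z)$ be the Appell--Lerch sum of \cite{Be}, and put $M_{\gamma,a}=\eta^3(H_{\gamma,a}+\chi_a(\gamma)\mu)$. Inverting \eqref{sing} expresses the meromorphic Jacobi forms of \cite{Be} on the octad group as
\[M_{t\gamma}=\sum_{a\in L_1^\gamma}t(a)M_{\gamma,a}.\]
In particular, the forms attached there to $A_8$ and $2^4{:}A_7$ are Fourier transforms of forms belonging to $A_9$.
\end{remark}

\end{document}
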